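# Regulators of the Loday symbol and of Harder–Anderson elements

Claude

*Autonomous unpublished manuscript*

## Contents

- Introduction
- 0 Notations and conventions
- 1 Two constructions and the main theorem
- 2 Proof of the comparison theorem
- 3 Proof of the main theorem

# Introduction

Let $F=\mathbb{Q}(\mu_N)$ and $k\geq 1$. Borel determined the rank of $K_{2k+1}(F)$, and there are two classical ways of attaching a class to a root of unity $\omega\neq 1$ in $F$. Beilinson's class lies in $K_{2k+1}(F)\otimes\mathbb{Q}$, and its archimedean regulator is a polylogarithm. Soulé's class is built from cyclotomic units, one prime $l$ at a time, and gives an element $c^k(\omega)\in H^1(F,\mathbb{Z}_l(k+1))$. Bloch and Kato conjectured that the two agree ([BlK] 6.2).

**Theorem (Beilinson, Deligne, Huber, Wildeshaus).** *There is an element $b(\omega)\in K_{2k+1}(F)\otimes\mathbb{Q}$ whose Hodge regulator is $(Li_{k+1}(\sigma\omega))_{\sigma:F\to\mathbb{C}}$ and whose $l$-adic regulator is $c^k(\omega)/(N^kk!)$ for every prime $l$.*

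This *comparison theorem* enters the proof of the Tamagawa number conjecture for the Riemann zeta function. Huber and Kings [HK1] deduced it from a finer result, their *main theorem*, which computes both regulators of certain elements made from Eisenstein symbols. We give short proofs of both theorems. The precise statements are 1.4.2 and 1.4.3.

The first complete proof of the comparison theorem [HuW] constructs the motivic polylogarithm, following [Be3]. The proof in [HK1] degenerates the elliptic polylogarithm into the classical one. Kings [Ki] later replaced this degeneration by a description of the elliptic polylogarithm through elliptic units and sheaves of Iwasawa modules. There are now also more conceptual constructions of the motivic objects ([DG], [HK3], [DF]). In all the approaches known to us, the $l$-adic formula comes from describing a pro-unipotent sheaf or torsor and splitting it at torsion points. No such object occurs below.

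The argument runs as follows. We define $b(\omega)$ by the single symbol
$$\{1-\omega x_1\cdots x_k,\;x_1,\dots,x_k\}$$
on affine $k$-space, relative to the faces of the unit cube. Its Hodge regulator is an integral over a cube. For the $l$-adic regulator we pass to the covering $y^{l^r}=\omega x_1\cdots x_k$. The first entry of the symbol is the norm of $1-y$. Modulo $l^r$, the product of the other entries, multiplied by $N^kk!$, comes from the fibre over $(1,\dots,1)$. The reason is that the $k$-th difference of $j\mapsto(a+Nj)^k$ is $N^kk!$. The projection formula then gives Soulé's element.

The main theorem needs no further $l$-adic work. Its Hodge part is the constant term of an Eisenstein series. By Borel's theorem this identifies the elements of Huber and Kings with combinations of the $b(\omega)$ in $K$-theory, and their $l$-adic regulators follow.

Several ingredients are borrowed.

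- The use of Loday symbols on the cube is due to Beilinson ([Be1] §7; see [Ne], [Es], [KY]).
- Our pair of varieties, its period integral and the filtration in 1.2.1 are those of Dupont and Fresán [DF], who trace them to Deligne and Ball–Rivoal.
- Separating classes by eigenvalues of multiplication maps is a device of [BeL].
- Kummer coverings and the norm relation for $1-y$ also underlie the computations of the $l$-adic polylogarithm in [Del], [Be3] and [W].
- The Hodge part of the main theorem was first computed in [HK2] 8.1, and the series we use to reprove it goes back to [Be2].

What we believe to be new is lemma 2.2.1, the resulting direct evaluation of the symbol in étale cohomology, and the route to the main theorem which this opens.

The comparison theorem uses only formal properties of cohomology and regulators. The main theorem uses in addition the existence of the Eisenstein symbol, which is needed to state it, and the injectivity theorems of Eichler–Shimura and of Borel. The proof in [HK1] does not need Borel's theorem. We do not reprove the results of that paper on the elliptic polylogarithm.

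**Overview:** Chapter 0 lists the formal properties we use. Chapter 1 constructs both families of elements and states the theorems. Chapter 2 proves the comparison theorem and involves no modular curves. Chapter 3 proves the main theorem.

# 0 Notations and conventions

Throughout, $N\geq2$, $k\geq1$, $F=\mathbb{Q}(\mu_N)$, and $l$ is any prime.

A *pair* $(X,D)$ is a smooth $F$-variety with a strict normal crossings divisor. Inverse images of $D$ are again denoted by $D$. We write $H^i(X,D;j)$ for either of the following:

- relative motivic cohomology $H^i_{\mathcal M}$ with coefficients $\mathbb{Q}(j)$, so that $H^1_{\mathcal M}(F;k+1)=K_{2k+1}(F)\otimes\mathbb{Q}$;
- relative continuous étale cohomology [J] with coefficients $\mathbb{Z}/l^r(j)$, $\mathbb{Z}_l(j)$ or $\mathbb{Q}_l(j)$.

These theories have the following standard properties (see [Le], [Hu], or [HuW] appendix B).

**(P1)** There are pull-backs and cup products. If $D=D'+D''$ with $D'$ smooth, there is an exact sequence
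$$H^{i-1}(D',D'';j)\to H^i(X,D;j)\to H^i(X,D'';j).$$

**(P2)** A unit $f$ which equals $1$ on $D$ has a class $[f]\in H^1(X,D;1)$, and $[fg]=[f]+[g]$. The product of a pair with $(\mathbb{A}^1,0)$ has no cohomology. Multiplication by $[x]\in H^1(\mathbb{G}_m,1;1)$ identifies the cohomology of a pair with that of its product with $(\mathbb{G}_m,1)$. The same holds for $(\mathbb{A}^1,\{0,1\})$ and the standard generator $\kappa_1\in H^1(\mathbb{A}^1,\{0,1\};0)$.

**(P3)** Let $Z\subset X$ be a smooth divisor transversal to all intersections of components of $D$. There is an exact sequence, compatible with restriction to open subsets,
$$H^{i-2}(Z,D;j-1)\to H^i(X,D;j)\to H^i(X\smallsetminus Z,D;j)\xrightarrow{\mathrm{res}}H^{i-1}(Z,D;j-1)\to\cdots$$
If $f$ is an equation for $Z$ and $a$ is a class on $(X,D)$, then $\mathrm{res}([f]\cup a)=\pm a|_Z$.

The regulators $r_l$ to $\mathbb{Q}_l$-cohomology and $r_{\mathcal D}$ to real Deligne cohomology commute with pull-back, products, boundary maps, residues and proper push-forward. The class $r_l[f]$ is the Kummer class of $f$.

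Over $\mathbb{C}$ both regulators induce the same class in singular cohomology. We evaluate singular classes on chains with the sign for which $[x]$ has period $2\pi i$ on the unit circle, or $e^{2\pi i/n}$ with coefficients $\mu_n$. Exterior products are evaluated factor by factor. The generator $\kappa_1$ is the one with value $1$ on $[0,1]$.

Put $\mathbb{R}(q)=(2\pi i)^q\mathbb{R}$ and $\mathrm{pr}_q(w)=\frac12(w+(-1)^q\bar w)$. We identify $\mathbb{C}/\mathbb{R}(q+1)$ with $\mathbb{R}(q)$ by $\mathrm{pr}_q$. We use the usual description of Deligne cohomology by forms ([EV] §§2–3). Over $\mathbb{C}$, a class in $H^q_{\mathcal D}(X,D;\mathbb{R}(q))$ is a pair $(\eta,\Omega)$ with
$$d\eta=\mathrm{pr}_{q-1}\Omega .$$
Here $\Omega$ is a holomorphic $q$-form with logarithmic poles at infinity, and $\eta$ is a smooth $\mathbb{R}(q-1)$-valued $(q-1)$-form modulo exact forms. In the relative case all forms, including primitives, have zero pull-back to the components of $D$. One has $r_{\mathcal D}[f]=(\log|f|,d\log f)$ and
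$$(\eta,\Omega)\cup(\eta',\Omega')=\big(\eta\wedge\mathrm{pr}_{q'}\Omega'+(-1)^q\,\mathrm{pr}_q\Omega\wedge\eta',\ \Omega\wedge\Omega'\big).\tag{0.1}$$

On $\operatorname{Spec}F$ we define the *Hodge regulator* by
$$r_{\mathcal H}=-r_{\mathcal D}:H^1_{\mathcal M}(F;j)\to\prod_{\sigma:F\to\mathbb{C}}\mathbb{C}/\mathbb{R}(j).$$
Thus $r_{\mathcal H}[1-\omega]=(Li_1(\sigma\omega))_\sigma$, where $Li_j(w)=\sum_{m\geq1}w^m/m^j$. This sign gives the formulae the shape they have in [HK1]. The opposite sign is used in [HuW].

# 1 Two constructions and the main theorem

We construct the elements $b(\omega)$, recall the Harder–Anderson elements, and state the two theorems.

## 1.1 The Loday symbol

On $\mathbb{A}^k$ put
$$p=x_1\cdots x_k,\qquad D_0=\{p=0\},\qquad D_1=\bigcup_i\{x_i=1\},\qquad D=D_0+D_1 .$$
We have the classes
$$s=[x_1]\cup\dots\cup[x_k]\in H^k(\mathbb{G}_m^k,D_1;k),\qquad \kappa=\kappa_1\times\dots\times\kappa_1\in H^k(\mathbb{A}^k,D;0).$$
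Let $z$ be one more coordinate. In $\mathbb{A}^1\times\mathbb{A}^k$ let $O=\{z=0\}$ and $\mathcal Z=\{zp=1\}$, and let $\mathcal U$ be the complement of $\mathcal Z$.

**Lemma 1.1.1.** *In each of our theories there is a unique class*
$$\lambda\in H^{k+1}(\mathcal U,O+D;k+1)$$
*whose restriction to $\mathcal U\smallsetminus D_0$ is $[1-zp]\cup s$.*

*Proof.* The divisor $\mathcal Z$ projects isomorphically onto $\mathbb{G}_m^k$. It misses $O+D_0$ and is transversal to the strata of $D_1$. By (P2) the pairs $(\mathbb{A}^1\times\mathbb{A}^k,O+D)$ and $(\mathbb{A}^1\times\mathbb{G}_m^k,O+D_1)$ have no cohomology. By (P3) the residue therefore identifies both the source and the target of the restriction map with $H^k(\mathcal Z,D_1;k)$. So restriction is bijective. □

We call $\lambda$ the *Loday symbol*. By uniqueness it is compatible with $r_l$ and with change of étale coefficients.

## 1.2 Specialization at a root of unity

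Let $\omega\in\mu_N$, $\omega\neq1$. Put $Z=\{\omega p=1\}\subset\mathbb{A}^k$ and $U=\mathbb{A}^k\smallsetminus Z$. Setting $z=\omega$ gives a class
$$\lambda_\omega\in H^{k+1}(U,D;k+1).$$
The divisor $Z$ misses $D_0$ and the vertex $e=(1,\dots,1)$, and it is transversal to the other strata of $D$. So (P2) and (P3) give the exact sequence
$$H^{i-2}(Z,D_1;k)\to H^{i-k}(F;k+1)\xrightarrow{\cup\kappa}H^i(U,D;k+1)\xrightarrow{\mathrm{res}}H^{i-1}(Z,D_1;k).\tag{1.1}$$
The residue can be computed away from $D_0$, so $\mathrm{res}\,\lambda_\omega=\pm s|_Z$.

**Lemma 1.2.1. a)** *The group $H^i(Z,D_1;j)$ has a finite filtration whose graded pieces are subquotients of $H^{i-k+1}(F;j-a)$, for $0\leq a\leq k-1$.*

**b)** *In motivic cohomology, $s|_Z=0$.*

*Proof.* Let $m=N+1$. The map $[m]:(x_i)\mapsto(x_i^m)$ preserves $Z$ and each divisor $\{x_i=1\}$. We prove a) by induction on $k$, together with the assertion that $[m]^*$ acts on the $a$-th piece by $m^a$.

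For $k=1$, $Z$ is a rational point and $Z\cap D_1$ is empty. For $k>1$ apply (P1) to $(Z,D_1)$ with $D'=\{x_k=1\}$. The pair $(D',D'')$ is the pair $(Z,D_1)$ for $k-1$. By induction it contributes the pieces with $a\leq k-2$. The coordinates $x_1,\dots,x_{k-1}$ identify $(Z,D'')$ with $(\mathbb{G}_m,1)^{k-1}$. Hence
$$H^i(Z,D'';j)=H^{i-k+1}(F;j-k+1)\cup[x_1]\cup\dots\cup[x_{k-1}],$$
and $[m]^*$ acts on this group by $m^{k-1}$. This completes the induction.

It follows that $\prod_{a<k}([m]^*-m^a)$ kills $s|_Z$. But $[m]^*s=m^ks$, and the coefficients are rational. This proves b). □

By b) and (1.1) the following definition makes sense.

**Definition 1.2.2.** *Let $b(\omega)\in H^1_{\mathcal M}(F;k+1)$ be an element with*
$$b(\omega)\cup\kappa=\lambda_\omega\quad\text{in }H^{k+1}_{\mathcal M}(U,D;k+1).$$

Everything below holds for any such element.

## 1.3 Harder–Anderson elements

We recall the definitions from [HK1] §1. Let $N\geq3$ and let $\zeta\in F$ be a primitive $N$-th root of unity. Let $M/F$ be the modular curve of full level $N$, and let $\pi:E^k\to M$ be the $k$-th fibre power of the universal elliptic curve. The group $\mu_2^k\rtimes\mathfrak S_k$ acts on $E^k$. Its character $\varepsilon$ is the product on $\mu_2^k$ and the sign on $\mathfrak S_k$.

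Let $\mathrm{Isom}$ be the set of cusps together with an isomorphism between $\mathbb{G}_m$ and the identity component of the Néron fibre. The point $\infty\in\mathrm{Isom}$ is the standard $N$-gon with level structure $(t_1,t_2)\mapsto(\zeta^{t_1},t_2)$. Translating $\infty$ gives
$$\mathrm{Isom}=\left\{\begin{pmatrix}*&*\\0&1\end{pmatrix}\right\}\Big\backslash\,\mathrm{Gl}_2(\mathbb{Z}/N).$$
Let $\mathbb{Q}[\mathrm{Isom}]^{(k)}$ be the space of functions $\phi:\mathrm{Isom}\to\mathbb{Q}$ with $\phi(-g)=(-1)^k\phi(g)$. The residue along the cuspidal fibres $\mathbb{G}_m^k$, followed by the iterated residue at $0$, defines
$$\mathrm{res}^k:H^{k+1}_{\mathcal M}(E^k;k+1)(\varepsilon)\to\mathbb{Q}[\mathrm{Isom}]^{(k)}.$$
Beilinson's *Eisenstein symbol* $\mathrm{Eis}^k$ is a linear right inverse of $\mathrm{res}^k$ ([Be2]). We use no other property of it.

**Definition 1.3.1. a)** *For $\psi:(\mathbb{Z}/N)^2\to\mathbb{Q}$ define $\varrho^k\psi\in\mathbb{Q}[\mathrm{Isom}]^{(k)}$ by*
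$$\varrho^k\psi(g)=\frac{N^k}{k!\,(k+2)}\sum_{t=(t_1,t_2)}\psi(g^{-1}t)\,B_{k+2}\Big(\frac{t_2}{N}\Big),$$
*where $B_{k+2}$ is the periodic Bernoulli function.*

**b)** *Let $\phi_\infty\in\mathbb{Q}[\mathrm{Isom}]^{(k)}$ be supported on $\pm\infty$, with $\phi_\infty(\infty)=1$. For $\phi$ with $\phi(\infty)=0$, the Harder–Anderson element is*
$$\mathrm{Dir}(\phi)=\mathrm{res}_\infty\,\pi_*\big(\mathrm{Eis}^k(\phi)\cup\mathrm{Eis}^k(\phi_\infty)\big)\in H^1_{\mathcal M}(F;k+1),$$
*where $\mathrm{res}_\infty:H^2_{\mathcal M}(M;k+2)\to H^1_{\mathcal M}(F;k+1)$ is the residue at the cusp $\infty$.*

**Remark:** The sign of $\mathrm{res}_\infty\pi_*$ depends on orientation conventions. We fix it in (3.3), choosing the convention that gives the signs printed in [HK1]. Another convention multiplies $\mathrm{Dir}$ by a sign depending only on $k$. The sign of $\mathrm{res}^k$ is immaterial, since $\mathrm{Eis}^k$ occurs twice.

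## 1.4 The main theorem

For $\omega\in\mu_N\smallsetminus1$ let $S_r=\operatorname{Spec}F[y]/(y^{l^r}-\omega)$. On this finite étale $F$-scheme $1-y$ is a unit and $y^N$ is a section of $\mu_{l^r}$.

**Definition 1.4.1 ([Sou], [Del]).** *The Soulé–Deligne element $c^k(\omega)\in H^1(F,\mathbb{Z}_l(k+1))$ is the limit of the classes*
$$c^k_r(\omega)=\mathrm{tr}_{S_r/F}\big([1-y]\cup(y^N)^{\otimes k}\big)=\sum_{\alpha^{l^r}=\omega}[1-\alpha]\otimes(\alpha^N)^{\otimes k}\in H^1(F,\mathbb{Z}/l^r(k+1)).$$

These classes are compatible because the norm of $1-y$ along $y\mapsto y^l$ is $1-y^l$.

**Theorem 1.4.2 (The comparison theorem).** *Let $\omega\in\mu_N\smallsetminus1$.*

**a)** *For every prime $l$ we have $r_l\,b(\omega)=\dfrac{1}{N^kk!}\,c^k(\omega)$ in $H^1(F,\mathbb{Q}_l(k+1))$.*

**b)** *We have $r_{\mathcal H}\,b(\omega)=\big(Li_{k+1}(\sigma\omega)\big)_\sigma$.*

**Theorem 1.4.3 (The main theorem).** *Let $N\geq3$ and $\psi:(\mathbb{Z}/N)^2\to\mathbb{Q}$, with $\psi(0,0)=0$ and $\varrho^k\psi(\infty)=0$. Then*
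$$\mathrm{Dir}(\varrho^k\psi)=(-1)^{k+1}N^{k-1}\sum_{t\neq0}\psi(t,0)\,b(\zeta^t).\tag{1.2}$$
*Its regulators are*

**a)** $\displaystyle r_l\,\mathrm{Dir}(\varrho^k\psi)=\frac{(-1)^{k+1}}{k!\,N}\sum_{t\neq0}\psi(t,0)\,c^k(\zeta^t)$ *for every prime $l$,*

**b)** $\displaystyle r_{\mathcal H}\,\mathrm{Dir}(\varrho^k\psi)=(-1)^{k+1}N^{k-1}\Big(\sum_{t\neq0}\psi(t,0)\,Li_{k+1}(\sigma\zeta^t)\Big)_\sigma$.

**Remark:** Parts a) and b) of 1.4.3 are [HK1] theorem 1.4.3. By (1.2), the particular elements used in [HK1] corollary 1.4.4 are our $b(\zeta^u)$.

# 2 Proof of the comparison theorem

Both regulators are found by evaluating on cubes.

## 2.1 The Hodge regulator

*Proof* (of 1.4.2 b)). Embed $F$ in $\mathbb{C}$ by $\sigma$ and write $r_{\mathcal D}\lambda=(\eta,\Omega)$. By 1.1.1 and (0.1),
$$\Omega=d\log(1-zp)\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}=-\frac{dz\wedge dx_1\wedge\dots\wedge dx_k}{1-zp}.$$
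This holds away from $D_0$, and hence on all of $\mathcal U$.

Let $Q=[0,1]^k$, and let $[0,\omega]$ be the straight path in the $z$-line. Since $\omega\neq1$, the chain $[0,\omega]\times Q$ lies in $\mathcal U(\mathbb{C})$. Its boundary modulo $O+D$ is $\{\omega\}\times Q$. The class $\kappa$ has value $1$ on $Q$. So 1.2.2 and Stokes' formula give
$$r_{\mathcal D}\,b(\omega)=\int_{\{\omega\}\times Q}\eta=\mathrm{pr}_k\int_{[0,\omega]\times Q}\Omega=-\mathrm{pr}_k\sum_{m\geq1}\frac{\omega^m}{m^{k+1}} .$$
The last step is termwise integration of the geometric series. As $r_{\mathcal H}=-r_{\mathcal D}$, this is the assertion. □

## 2.2 The Kummer covering

In this section we use étale cohomology with coefficients $\Lambda=\mathbb{Z}/n$, where $n=l^r$. Cohomology relative to a closed subset is the cohomology of the extension by zero from its complement. This makes sense on singular schemes too. Consider
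$$\nu:Y=\{(x,y)\in\mathbb{A}^k\times\mathbb{A}^1\mid y^n=\omega p\}\to\mathbb{A}^k .$$
The map $\nu$ is finite and flat, and it is étale on $Y^0=Y\smallsetminus D_0$. Its fibre over the vertex $e$ is $S_r$.

Up to sign, $\kappa_1$ is the boundary of the function on $\{0,1\}$ with values $0$ and $1$. So it comes from a class with support in $\{1\}$. Taking products, we regard $\kappa$ as a class with support in $e$. Multiplication by its pull-back to $Y$ is then a map
$$H^i(S_r;j)\to H^{i+k}(Y,D;j),\qquad a\mapsto a\cup\kappa .$$

**Lemma 2.2.1.** *Let $P=(y^N)^{\otimes k}\in H^0(S_r;k)$. Then*
$$N^kk!\;\nu^*s=P\cup\kappa\quad\text{in }H^k(Y^0,D_1;k).$$

*Proof.* Embed $F$ in $\mathbb{C}$ and put $\xi=e^{2\pi i/n}$. The pair $((\mathbb{C}^*)^k,D_1)$ deformation retracts onto its intersection with $(S^1)^k$. There the complement of $D_1$ is a single open $k$-cell. Lifting to the covering, we see that $(Y^0(\mathbb{C}),D_1)$ is homotopy equivalent to a relative cell complex whose only cells are the $n$ cubes
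$$Q_\alpha:[0,1]^k\to Y^0(\mathbb{C}),\qquad t\mapsto\big(e^{2\pi it_1},\dots,e^{2\pi it_k};\ \alpha\,e^{2\pi i(t_1+\dots+t_k)/n}\big),\qquad\alpha^n=\omega .$$
So the geometric cohomology is concentrated in degree $k$. By the Hochschild–Serre spectral sequence, $H^k(Y^0,D_1;k)$ injects into it. Hence it suffices to evaluate both sides on each $Q_\alpha$.

The value of $\nu^*s$ is $\xi^{\otimes k}$.

On a path which meets $\{x=1\}$ exactly at its two ends, a class $h\cup\kappa_1$ has the value $h(\text{end})-h(\text{start})$. The value of $P\cup\kappa$ is therefore the alternating sum of $P$ over the vertices of $Q_\alpha$. At a vertex where $j$ of the $t_i$ equal $1$, we have $y=\alpha\xi^j$. Writing $\alpha^N=\xi^a$, we obtain
$$\sum_{j=0}^k(-1)^{k-j}\binom kj(a+Nj)^k\;\xi^{\otimes k}=N^kk!\;\xi^{\otimes k}.\qquad\square$$

**Proposition 2.2.2.** *In $H^{k+1}(U,D;\mathbb{Z}/l^r(k+1))$ we have*
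$$N^kk!\;\lambda_\omega=c^k_r(\omega)\cup\kappa .$$

*Proof.* Let $\jmath$ be the inclusion of the complement of $D_0$. For any sheaf $\mathcal F$ of $\Lambda$-modules on this complement, $\jmath_!\Lambda\otimes R\jmath_*\mathcal F=\jmath_!\mathcal F$. So a class relative to $D_0$ can be multiplied by a class defined only outside $D_0$, and this product commutes with pull-back.

The unit $1-zp$ equals $1$ on $O+D_0$. Hence $[1-zp]\cup s$ is defined on all of $\mathcal U$, and it equals $\lambda$ by the uniqueness in 1.1.1. Setting $z=\omega$ gives
$$\lambda_\omega=[1-\omega p]\cup s,\qquad\text{where }[1-\omega p]\in H^1(U,D_0;1).$$

Since $\nu$ is finite, and étale outside $D_0$, it has a trace map $\nu_*$ on cohomology relative to $D_0$ or $D$. On Kummer classes the trace is induced by the norm. The function $1-y$ is a unit on $\nu^{-1}U$, equals $1$ at the points of $D_0$, and has norm $1-y^n=1-\omega p$. The projection formula and lemma 2.2.1 now give
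$$\begin{aligned}
N^kk!\,\lambda_\omega&=\nu_*\big([1-y]\cup N^kk!\,\nu^*s\big)\\
&=\nu_*\big([1-y]|_{S_r}\cup P\cup\kappa\big)\\
&=\mathrm{tr}_{S_r/F}\big([1-y]\cup P\big)\cup\kappa\\
&=c^k_r(\omega)\cup\kappa .\qquad\square
\end{aligned}$$

## 2.3 Passage to the limit

*Proof* (of 1.4.2 a)). By 1.2.1 a), the group $H^{k-1}(Z,D_1;k)$ is built from subquotients of $H^0(F;j)$ with $1\leq j\leq k$. So it is finite with coefficients $\mathbb{Z}/l^r$ and zero with coefficients $\mathbb{Q}_l$.

By (1.1) for $i=k$, the groups $H^k(U,D;\mathbb{Z}/l^r(k+1))$ are finite. Their $\varprojlim^1$ vanishes, and therefore
$$H^{k+1}(U,D;\mathbb{Z}_l(k+1))=\varprojlim_rH^{k+1}(U,D;\mathbb{Z}/l^r(k+1)).$$
Thus 2.2.2 holds with coefficients $\mathbb{Z}_l$. With coefficients $\mathbb{Q}_l$ it reads
$$N^kk!\;r_l\,b(\omega)\cup\kappa=c^k(\omega)\cup\kappa .$$
By (1.1) for $i=k+1$, the map $\cup\kappa$ is injective with these coefficients. □

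**Remark:** We have divided by nothing at finite level. The primes dividing $N$ or $k!$ need no separate treatment.

# 3 Proof of the main theorem

We compute the Hodge regulator of $\mathrm{Dir}(\varrho^k\psi)$ as the limit of an Eisenstein series at the cusp, and then apply the comparison theorem.

## 3.1 Translation to modular forms

Fix $\sigma:F\to\mathbb{C}$ and write $\sigma\zeta=e^{2\pi ic/N}$. Then $M(\mathbb{C})=\Gamma(N)\backslash\mathfrak H$. The fibre of $E$ at $\tau=x+iy$ is $\mathbb{C}/L$ with $L=\mathbb{Z}+\mathbb{Z}\tau$. The torsion point $t=(t_1,t_2)$ is $(ct_1+t_2\tau)/N$, and the cusp $\infty$ is $\tau=i\infty$. On the factors of $E^k$ we use coordinates $z_j=u_j+v_j\tau$ with $u_j,v_j$ real.

Let $V$ be the space of real homogeneous polynomials of degree $k$ in $(u,v)$, viewed as functions of $z=u+v\tau\in L\otimes\mathbb{R}$. We turn them into $k$-forms by
$$(au+bv)^k\mapsto(a\,du_1+b\,dv_1)\wedge\dots\wedge(a\,du_k+b\,dv_k).$$
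By the Künneth formula the $\varepsilon$-part of $R\pi_*\mathbb{R}$ is $V[-k]$. So the $V$-valued forms on $M(\mathbb{C})$ make up a subcomplex of the de Rham complex of $E^k(\mathbb{C})$ which computes the $\varepsilon$-part of its cohomology. Note that $V^{\Gamma(N)}=0$, because $k\geq1$.

**Definition 3.1.1.** *A modular pair $(\eta,f)$ consists of a holomorphic modular form $f$ of weight $k+2$ for $\Gamma(N)$ and a smooth $\Gamma(N)$-equivariant function $\eta:\mathfrak H\to V\otimes\mathbb{R}(k)$ such that*
$$d\eta=\mathrm{pr}_k\big(f(\tau)\,z^k\,d\tau\big).\tag{3.1}$$
*The differential is taken with $u$ and $v$ fixed.*

**Lemma 3.1.2. a)** *A modular pair is determined by the constant terms of $f$ at the cusps.*

**b)** *For $\phi\in\mathbb{Q}[\mathrm{Isom}]^{(k)}$ there is a modular pair $(\eta,f)$ with*
$$r_{\mathcal D}\,\mathrm{Eis}^k(\phi)=\big(\eta,\ f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_k\big).$$
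*It satisfies*
$$\phi(\infty)=\frac{N}{(2\pi i)^{k+1}}\,f(i\infty),\tag{3.2}$$
*and likewise at the other cusps after a change of oriented basis of $L$.*

*Proof.* a) The Eichler–Shimura theorem ([Sh] theorem 8.4) implies that $f\mapsto[\mathrm{Re}(fz^kd\tau)]$ is injective from cusp forms to $H^1(\Gamma(N),V)$. If $f$ is cuspidal, (3.1) therefore forces $f=0$. Then $\eta$ is constant and invariant, hence zero.

b) Write the regulator as $(\eta_0,\Omega)$, with $\eta_0$ of type $\varepsilon$. The form $\Omega$ has top degree and logarithmic poles. So it has the stated shape, with $f$ modular and holomorphic at the cusps.

The form $\mathrm{pr}_k\Omega$ lies in our subcomplex, where it is the right side of (3.1). It is exact on $E^k(\mathbb{C})$, so it has a primitive $\eta$ in the subcomplex. The closed form $\eta-\eta_0$ has its class in $H^k(E^k(\mathbb{C}),\mathbb{R}(k))(\varepsilon)=V^{\Gamma(N)}\otimes\mathbb{R}(k)=0$. So we may replace $\eta_0$ by $\eta$.

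Near the cuspidal fibre we have the coordinates $q=e^{2\pi i\tau/N}$ and $w_j=e^{2\pi iz_j}$, in which
$$\Omega=\frac{N}{(2\pi i)^{k+1}}\,f\;\frac{dq}{q}\wedge\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_k}{w_k}.$$
Taking residues gives (3.2). □

We now make $\mathrm{res}_\infty\pi_*$ explicit. A class $a\in H^{2k+2}_{\mathcal M}(E^k;2k+2)$ has regulator $(\theta,0)$ with $\theta$ closed, since $\dim E^k<2k+2$. On such classes $\pi_*$ is integration over the fibre and $\mathrm{res}_\infty$ is integration around the cusp. Let $W_y\subset E^k(\mathbb{C})$ be the preimage of the circle $\{x+iy\mid0\leq x\leq N\}$. Then
$$(r_{\mathcal H}\,\mathrm{res}_\infty\pi_*a)_\sigma=\frac1{(2\pi i)^{k+1}}\int_{W_y}\theta .\tag{3.3}$$
The sign convention announced in 1.3 is that this holds with $W_y$ oriented by
$$dv_1\wedge\dots\wedge dv_k\wedge dx\wedge du_1\wedge\dots\wedge du_k .$$

**Lemma 3.1.3.** *Suppose that $\phi(\infty)=0$, and let $(\eta,f)$ be the modular pair of $\mathrm{Eis}^k(\phi)$. Then*
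$$(r_{\mathcal H}\,\mathrm{Dir}(\phi))_\sigma=\lim_{y\to\infty}\eta(iy)\big|_{(u,v)=(0,1)} .$$

*Proof.* We work in the strip $0\leq x\leq N$. By (3.2), $f$ decays exponentially as $y\to\infty$. By (3.1), $\eta$ then converges exponentially fast to a polynomial independent of $x$. This polynomial is invariant under the monodromy $u\mapsto u+Nv$. So it equals $\beta v^k$, where $\beta$ is the limit in the statement.

Let $(\eta',f')$ be the modular pair of $\mathrm{Eis}^k(\phi_\infty)$. Then $f'$ converges exponentially fast to $(2\pi i)^{k+1}/N$, and $\eta'$ grows at most polynomially. So the second term of the product (0.1) is exponentially small on $W_y$. Up to an exponentially small error, the first term is
$$\beta\,\frac{(2\pi i)^{k+1}}{N}\;dv_1\wedge\dots\wedge dv_k\wedge dx\wedge du_1\wedge\dots\wedge du_k .$$
Insert this in (3.3) and let $y\to\infty$. □

## 3.2 The Eisenstein series

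Let $\langle\ ,\ \rangle$ be the alternating form on $L\otimes\mathbb{R}$ with $\langle1,\tau\rangle=1$. For $\gamma=m\tau+n\in L$ put
$$\hat\psi(\gamma)=\sum_t\psi(t)\,e^{2\pi i\langle\gamma,t\rangle}=\sum_t\psi(t)\,(\sigma\zeta)^{-mt_1}e^{2\pi i\,nt_2/N}.$$
For $\gamma\neq0$ put
$$T_\gamma=\frac{2iy}{|\gamma|^2}\sum_{a+b=k}\Big(\frac z\gamma\Big)^a\Big(\frac{\bar z}{\bar\gamma}\Big)^b .$$

**Proposition 3.2.1.** *The modular pair of $\mathrm{Eis}^k(\varrho^k\psi)$ is*
$$\eta_\psi=-\frac{N^{k-1}}{4\pi i}\sum_{\gamma\neq0}\hat\psi(\gamma)\,T_\gamma,\qquad f_\psi=-\frac{(k+1)N^{k-1}}{2\pi i}\sum_{\gamma\neq0}\frac{\hat\psi(\gamma)}{\gamma^{k+2}} .$$

*Proof.* The series converge absolutely and locally uniformly, as $k\geq1$. They are defined in terms of the lattice with its level structure, and $y$ is the covolume of the lattice. This gives the required transformation laws. The relations $\overline{\hat\psi(\gamma)}=\hat\psi(-\gamma)$, $\overline{T_\gamma}=-T_\gamma$ and $T_{-\gamma}=(-1)^kT_\gamma$ show that $\eta_\psi$ has values in $V\otimes\mathbb{R}(k)$.

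The number $\langle\gamma,z\rangle=nv-mu$ does not depend on $\tau$, and
$$\frac z\gamma-\frac{\bar z}{\bar\gamma}=\frac{2iy}{|\gamma|^2}\langle\gamma,z\rangle,\qquad d\Big(\frac z\gamma\Big)=\frac{\langle\gamma,z\rangle}{\gamma^2}\,d\tau .$$
Hence $\langle\gamma,z\rangle\,T_\gamma=(z/\gamma)^{k+1}-(\bar z/\bar\gamma)^{k+1}$, and
$$dT_\gamma=(k+1)\Big(\frac{z^k\,d\tau}{\gamma^{k+2}}-\frac{\bar z^k\,d\bar\tau}{\bar\gamma^{k+2}}\Big).$$
Summing over $\gamma$ gives (3.1). So $(\eta_\psi,f_\psi)$ is a modular pair.

The constant term of $f_\psi$ at $i\infty$ comes from the terms with $m=0$. The Fourier expansion
$$\sum_{n\neq0}\frac{e^{2\pi ins}}{n^{k+2}}=-\frac{(2\pi i)^{k+2}}{(k+2)!}B_{k+2}(s)$$
gives
$$\frac{N}{(2\pi i)^{k+1}}\,f_\psi(i\infty)=\frac{(k+1)N^k}{(k+2)!}\sum_t\psi(t)\,B_{k+2}\Big(\frac{t_2}N\Big)=\varrho^k\psi(\infty).\tag{3.4}$$
Both $f_\psi$ and $\varrho^k\psi$ depend equivariantly on $\psi$ under a change of oriented basis of $L$. So the same identity holds at every cusp, and 3.1.2 finishes the proof. □

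**Proposition 3.2.2.** *If $\psi(0,0)=0$ and $\varrho^k\psi(\infty)=0$, then*
$$\lim_{y\to\infty}\eta_\psi(iy)\big|_{(u,v)=(0,1)}=(-1)^{k+1}N^{k-1}\sum_{t\neq0}\psi(t,0)\,\mathrm{pr}_kLi_{k+1}(\sigma\zeta^t).$$

*Proof.* Put $\Phi(w)=\sum_{a+b=k}w^{-a-1}\bar w^{-b-1}$. For $z=\tau=iy$ the series reads
$$\eta_\psi=-\frac{N^{k-1}}{2\pi}\sum_{(m,n)\neq(0,0)}\frac1y\,\hat\psi(m\tau+n)\,\Phi\Big(m-\frac{in}y\Big).$$
The terms with $m=0$ add up to a multiple of $\sum_{n\neq0}\hat\psi(n)n^{-k-2}$, which vanishes by (3.4).

For $m\neq0$ the sum over $n$ is a Riemann sum with periodic coefficients. It converges to $A(m)I(m)$, where
$$A(m)=\sum_{t\neq0}\psi(t,0)\,(\sigma\zeta)^{-mt},\qquad I(m)=\int_{\mathbb{R}}\Phi(m-is)\,ds .$$
Here $A(m)$ is the mean of $\hat\psi(m\tau+n)$ over $n$ modulo $N$. Since $|\Phi(w)|\leq(k+1)|w|^{-k-2}$, the Riemann sum is $O(|m|^{-k-1})$ uniformly for $y\geq1$. So we may pass to the limit under the sum over $m$.

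For $m>0$, summing the geometric progression and closing the contour in the upper half plane gives
$$I(m)=\int_{\mathbb{R}}\frac{(m-is)^{-k-1}-(m+is)^{-k-1}}{2is}\,ds=\mathrm{p.v.}\!\int_{\mathbb{R}}\frac{ds}{is\,(m-is)^{k+1}}=\frac{\pi}{m^{k+1}} .$$
Also $I(-m)=(-1)^kI(m)$. The limit is therefore
$$-\frac{N^{k-1}}2\sum_{t\neq0}\psi(t,0)\Big(\overline{Li_{k+1}(\sigma\zeta^t)}+(-1)^kLi_{k+1}(\sigma\zeta^t)\Big),$$
which is the stated value. □

## 3.3 End of proof

*Proof* (of 1.4.3). Lemma 3.1.3 and propositions 3.2.1 and 3.2.2 prove b). By 1.4.2 b), the two sides of (1.2) therefore have the same Hodge regulator.

Borel's theorem [Bo], together with the comparison of his regulator with Beilinson's ([Be1], [Bu]), says that
$$r_{\mathcal H}:K_{2k+1}(F)\otimes\mathbb{Q}\to\prod_\sigma\mathbb{C}/\mathbb{R}(k+1)$$
is injective for $k\geq1$. This proves (1.2). Applying $r_l$ to (1.2) and using 1.4.2 a) gives a). □

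# References

[Be1] A. Beilinson, *Higher regulators and values of L-functions*, J. Soviet Math. 30 (1985), 2036–2070.

[Be2] A. Beilinson, *Higher regulators of modular curves*, Contemp. Math. 55, Part I (1986), 1–34.

[Be3] A. Beilinson, *Polylogarithm and cyclotomic elements*, preprint, MIT, 1989.

[BeL] A. Beilinson, A. Levin, *The elliptic polylogarithm*, Proc. Sympos. Pure Math. 55, Part 2 (1994), 123–190.

[BlK] S. Bloch, K. Kato, *L-functions and Tamagawa numbers of motives*, The Grothendieck Festschrift I, Birkhäuser, 1990, 333–400.

[Bo] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. École Norm. Sup. 7 (1974), 235–272.

[Bu] J. I. Burgos Gil, *The regulators of Beilinson and Borel*, CRM Monograph Series 15, AMS, 2002.

[Del] P. Deligne, *Le groupe fondamental de la droite projective moins trois points*, Galois groups over $\mathbb{Q}$, MSRI Publ. 16, 1989, 79–297.

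[DF] C. Dupont, J. Fresán, *A construction of the polylogarithm motive*, Épijournal Géom. Algébrique 9 (2025), Art. 3; arXiv:2305.00789.

[DG] P. Deligne, A. Goncharov, *Groupes fondamentaux motiviques de Tate mixte*, Ann. Sci. École Norm. Sup. 38 (2005), 1–56.

[Es] H. Esnault, *On the Loday symbol in the Deligne–Beilinson cohomology*, K-Theory 3 (1989), 1–28.

[EV] H. Esnault, E. Viehweg, *Deligne–Beilinson cohomology*, Beilinson's conjectures on special values of L-functions, Academic Press, 1988, 43–91.

[HK1] A. Huber, G. Kings, *Degeneration of l-adic Eisenstein classes and of the elliptic polylog*, Invent. Math. 135 (1999), 545–594. Numbering refers to arXiv:math/9712295.

[HK2] A. Huber, G. Kings, *Dirichlet motives via modular curves*, Ann. Sci. École Norm. Sup. 32 (1999), 313–345.

[HK3] A. Huber, G. Kings, *Polylogarithm for families of commutative group schemes*, J. Algebraic Geom. 27 (2018); arXiv:1505.04574.

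[Hu] A. Huber, *Realization of Voevodsky's motives*, J. Algebraic Geom. 9 (2000), 755–799; corrigendum, ibid. 13 (2004).

[HuW] A. Huber, J. Wildeshaus, *Classical motivic polylogarithm according to Beilinson and Deligne*, Doc. Math. 3 (1998), 27–133. See also the survey arXiv:1210.2358.

[J] U. Jannsen, *Continuous étale cohomology*, Math. Ann. 280 (1988), 207–245.

[Ki] G. Kings, *Eisenstein classes, elliptic Soulé elements and the $\ell$-adic elliptic polylogarithm*, The Bloch–Kato conjecture for the Riemann zeta function, LMS Lecture Note Ser. 418, 2015; arXiv:1304.7161.

[KY] M. Kerr, Y. Yang, *An explicit basis for the rational higher Chow groups of abelian number fields*, Ann. K-Theory 3 (2018), no. 2.

[Le] M. Levine, *Mixed motives*, Math. Surveys and Monographs 57, AMS, 1998.

[Ne] J. Neukirch, *The Beilinson conjecture for algebraic number fields*, Beilinson's conjectures on special values of L-functions, Academic Press, 1988, 193–247.

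[Sh] G. Shimura, *Introduction to the arithmetic theory of automorphic functions*, Princeton University Press, 1971.

[Sou] C. Soulé, *Éléments cyclotomiques en K-théorie*, Astérisque 147–148 (1987), 225–257.

[W] J. Wildeshaus, *Realizations of polylogarithms*, Lecture Notes in Math. 1650, Springer, 1997.
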